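# Nonlinear stability and mobility of second-harmonic solitons under fractional diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the planar waveguide with quadratic nonlinearity and fractional diffraction, for all Lévy indices $1/2<\alpha\le2$. We prove that finite-energy beams never collapse and that the Vakhitov–Kolokolov criterion decides the nonlinear stability of the fundamental solitons. Stable solitons exist at every power above a sharp threshold. The stability boundary obeys an explicit upper bound; near $\alpha=1/2$ it is a single curve, which diverges as $(\alpha-1/2)^{-1/2}$. Contrary to an earlier numerical conclusion, for $\alpha\ge1$ an arbitrarily weak kick sets a stable soliton in permanent motion. For $\alpha>1$, stable tilted solitons exist at every tilt, and we find the critical tilt up to which their power can be arbitrarily small.

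## 1. Introduction

Fractional diffraction originates in Laskin's quantum mechanics of Lévy flights [1] and can be emulated in optics [2]. For a single wave with power nonlinearity, Frank and Lenzmann [3] proved uniqueness and nondegeneracy of the ground state. Travelling solitons, which no longer follow from Galilean invariance, were constructed in Refs. [4,5].

Quadratic media support solitons made of fundamental-frequency (FF) and second-harmonic (SH) waves [6]. For ordinary diffraction, their instability at the edge of the existence range was found in Ref. [7]. Uniqueness is due to Lopes [8] in one dimension, and to Chen and Wang [9] in dimensions up to five. Travelling waves without Galilean symmetry were constructed in Ref. [10].

Li, Sakaguchi, Zeng, Zhu, Mihalache and Malomed [11] combined the two ingredients; see Ref. [12] for the two-dimensional version. They computed the existence domain and stability boundary of the solitons, and observed agreement with the Vakhitov–Kolokolov (VK) criterion. They also concluded that weakly kicked solitons stay at rest, and left open whether stable tilted solitons exist.

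Here we prove a nonlinear version of their stability diagram, add analytical bounds and asymptotics for its boundary, and extend the theory to kicked and tilted solitons. Two structural facts are used. The system has no three-wave resonances at small $\alpha$, which controls rough solutions. Also, soliton profiles can be ordered by their widths, through an adaptation of Ginibre's doubling of variables [13].

Section 2 introduces the model, states the main theorem and excludes collapse. Section 3 treats stationary modes, and Section 4 treats their dynamics. Section 5 summarizes the results and what remains unproved.

## 2. The model

### 2.1. The fractional system and the main result

Throughout, $1/2<\alpha\le2$, $\Lambda=(-\partial_x^2)^{\alpha/2}$ and $M=\operatorname{diag}(1,2)$. We scale out the common diffraction coefficient of Ref. [11], which affects neither the mismatch $Q$ nor the propagation constant $\beta$:

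$$
i\partial_z\Psi_1=\Lambda\Psi_1-\bar\Psi_1\Psi_2,\qquad 2i\partial_z\Psi_2=(\Lambda-Q)\Psi_2-\tfrac12\Psi_1^2. \tag{1}
$$

Let $\langle f,g\rangle=\operatorname{Re}\int f\bar g$ and $I(\Psi)=\langle\Psi_1^2,\Psi_2\rangle$, and let $\|\cdot\|$ be the $L^2$ norm. The Hamiltonian, power and momentum are

$$
H=\tfrac12\langle\Psi,\Lambda\Psi\rangle-\tfrac Q2\|\Psi_2\|^2-\tfrac12I,\qquad N=\|M\Psi\|^2,\qquad P=\langle M\Psi,-i\Psi_x\rangle .
$$

The energy space is $X=H^{\alpha/2}(\mathbb R)^2$. Stationary solutions $\Psi=e^{i\beta zM}U$, with $U=(u,v)$, obey

$$
Au=uv,\qquad Bv=\tfrac12u^2, \tag{2}
$$

where $A=\Lambda+a$, $B=\Lambda+b$, $a=\beta$ and $b=4\beta-Q$.

A *fundamental soliton* is a solution $U\in X$ whose components are positive, even and nonincreasing in $|x|$. Its power is denoted by $N(\beta)$. It is *stable* if solutions starting sufficiently close to $U$ in $X$ remain, for all $z$, arbitrarily close to the orbit $\{e^{i\theta M}U(\cdot-y)\}$.

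**Theorem 1.** Let $\beta_0=\max(0,Q/4)$.

**(a)** A fundamental soliton exists if and only if $\beta>\beta_0$. It is unique and depends analytically on $\beta$.

**(b)** It is stable if $N'(\beta)>0$ and unstable if $N'(\beta)<0$.

**(c)** One has $N'(\beta)>0$ for

$$
\beta>\beta_s=\frac Q8+\frac{|Q|}8\sqrt{\frac{3\alpha-1}{2\alpha-1}} . \tag{3}
$$

If $Q<0$ and $\alpha\ge3/5$, the condition $\beta>\frac{(1-\alpha)|Q|}{4(3\alpha-1)}$ suffices. Thus the entire family is stable if $Q=0$, or if $Q<0$ and $\alpha\ge1$.

**(d)** In all other cases, $N'<0$ near $\beta_0$, and $N'$ has finitely many zeros.

**(e)** Let $N_{\rm cr}=\inf N(\beta)$. Every power above $N_{\rm cr}$ is carried by a stable fundamental soliton. The threshold $N_{\rm cr}$ vanishes exactly when $Q=0$, or $Q<0$ and $\alpha>1$.

**(f)** There are $\alpha_0>1/2$ and $C_1,C_2>0$ such that, for $\alpha<\alpha_0$ and $Q\ne0$, the slope $N'$ has exactly one zero $\beta_{\rm cr}$, and

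$$
C_1|Q|(\alpha-\tfrac12)^{-1/2}\le\beta_{\rm cr}\le C_2|Q|(\alpha-\tfrac12)^{-1/2}.
$$

For $Q=1$ and $\alpha=1.5,\,1,\,0.7$, Eq. (3) gives $\beta_s\approx0.290,\,0.302,\,0.332$. The numerical turning points of Ref. [11] lie near $0.27$.

### 2.2. Absence of collapse

An energy bound excludes collapse only if Eq. (1) can be solved in the energy space. This is not automatic for $\alpha\le1$, when $X$ contains unbounded functions.

**Theorem 2.** Equation (1) is globally well posed in $X$. It conserves $H$ and $N$, and also $P$ if $\alpha\ge1$.

*Proof.* For $\alpha>1$, local well-posedness follows because $H^{\alpha/2}$ is an algebra. For $\alpha\le1$ we use the Bourgain norms

$$
\|f\|_{Y_j^{\theta}}=\big\|\langle\xi\rangle^{\alpha/2}\langle\tau+|\xi|^\alpha/j\rangle^\theta\hat f(\xi,\tau)\big\|_{L^2},\qquad j=1,2,
$$

treating $Q\Psi_2$ as a perturbation. Choose

$$
\max\Big(\frac14,\frac{1-\alpha}{2\alpha}\Big)<\theta'<\frac12<\theta<1-\theta',
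$$

which is possible because $\alpha>1/2$. By the standard contraction argument [14, §2.6], it suffices to bound the products

$$
(f,g)\mapsto fg:\ Y_1^\theta\times Y_1^\theta\to Y_2^{-\theta'},\qquad (f,g)\mapsto\bar fg:\ Y_1^\theta\times Y_2^\theta\to Y_1^{-\theta'}.
$$

By duality, both bounds concern $\iint f_1f_2\bar f_3\,dx\,dz$, with two FF factors and one SH factor.

Localize $f_i$ to dyadic frequencies $n_i\ge1$ and modulations $\ell_i\ge1$. By the Hölder and Bernstein inequalities, the integral is at most $C(n_{\min}\ell_{\min})^{1/2}\prod\|f_i\|$. Subadditivity of $|\xi|^\alpha$ gives

$$
|\xi_1|^\alpha+|\xi_2|^\alpha-\tfrac12|\xi_1+\xi_2|^\alpha\ge\tfrac12(|\xi_1|^\alpha+|\xi_2|^\alpha),
$$

so the integral vanishes unless $\ell_{\max}\gtrsim n_{\max}^\alpha$. The Sobolev weights contribute at most $Cn_{\min}^{-\alpha/2}$. Each dyadic term therefore carries the factor

$$
n_{\min}^{(1-\alpha)/2}\ell_{\min}^{1/2}(\ell_1\ell_2\ell_3)^{-\theta'}\lesssim\ell_{\max}^{(1-\alpha)/(2\alpha)-\theta'} .
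$$

The exponent is negative, and there are $O(\log^5(2\ell_{\max}))$ terms for each $\ell_{\max}$. The sum converges, which gives local well-posedness, with uniqueness in the Bourgain class.

Additional derivatives can be placed on the input of larger frequency. Hence smoothness persists, and the conservation laws follow by approximation. Finally, the Gagliardo–Nirenberg inequality gives

$$
|I|\le CN^{3/2-1/(2\alpha)}\langle\Psi,\Lambda\Psi\rangle^{1/(2\alpha)}. \tag{4}
$$

Since $1/(2\alpha)<1$, the invariants bound the $X$ norm. ∎

## 3. Stationary modes

### 3.1. The existence range of solitons

Test Eq. (2) with $\chi(x/L)$, where $\chi$ is a Gaussian. Since $\|\Lambda\chi(\cdot/L)\|=CL^{1/2-\alpha}\to0$, positive solutions require $a,b>0$, that is, $\beta>\beta_0$. We now regard $a,b>0$ as independent parameters.

Let $K_a$ be the convolution kernel of $A^{-1}$. By subordination it is a mixture of centered Gaussians, so it is positive, even and strictly decreasing in $|x|$. It belongs to $L^r$ whenever $1\le r<\infty$ and $1/r>1-\alpha$.

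Since $X\subset L^4$, solutions of Eq. (2) lie in $H^\alpha$, hence in every $H^j$. They also lie in $L^1$. For a fundamental soliton, monotonicity makes $xu$ and $xv$ bounded, so $xuv,\,xu^2\in H^1$. Applying $\xi\partial_\xi$ to the Fourier transform of Eq. (2) then gives $xU_x\in H^\alpha$.

The linearized operators for real and imaginary perturbations are

$$
L_\pm=\begin{pmatrix}A\mp v&-u\\-u&B\end{pmatrix}.
$$

Direct substitution and the scaling $U\mapsto\lambda U(\lambda^{1/\alpha}x)$, $(a,b)\mapsto\lambda(a,b)$ yield

$$
L_+(u,0)=(0,-u^2),\quad L_+(0,v)=(-uv,\tfrac12u^2),\quad L_+(U+\alpha^{-1}xU_x)=-(au,bv). \tag{5}
$$

Define

$$
\pi_a(\rho)=\frac{a\|K_a*\rho\|^2}{\langle\rho,K_a*\rho\rangle}\in(0,1).
$$

Equation (2) gives $\langle u,Au\rangle=2\langle v,Bv\rangle=I$. Pairing the last identity in Eq. (5) with $U$, we obtain

$$
p+q=\gamma:=3-\frac1\alpha,\qquad p:=\pi_b(u^2)=\frac{2b\|v\|^2}{I},\qquad q:=2\pi_a(uv)=\frac{2a\|u\|^2}{I}. \tag{6}
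$$

To construct solitons, put $\|V\|_*^2=\langle V_1,AV_1\rangle+\langle V_2,BV_2\rangle$ and

$$
m(a,b)=\frac12\inf_{I(V)>0}\frac{\langle V_1,AV_1\rangle^2\langle V_2,BV_2\rangle}{I(V)^2}>0 . \tag{7}
$$

The arithmetic–geometric mean inequality gives the sharp bound $\|V\|_*^6\ge\frac{27}2mI(V)^2$. The action $S=\frac12\|V\|_*^2-\frac12I$, which equals $H+\frac\beta2N$, therefore satisfies

$$
\inf\{S(V):I(V)=4m\}=m. \tag{8}
$$

Minimizing sequences for Eq. (8) are precompact up to translations, by concentration compactness [15]. Indeed, they do not vanish in $L^3$, so suitable translates have a nonzero weak limit. The Brezis–Lieb splitting of $I$ and the strict concavity of $I^{2/3}$ then force strong convergence.

A minimizer solves Eq. (2), with $\bar uv$ in place of $uv$. Its first component maximizes $W(f)/\langle f,Af\rangle^2$, where

$$
W(f)=\langle f^2,K_b*f^2\rangle .
$$

Taking the modulus and the symmetric decreasing rearrangement does not increase the denominator. Positivity of $K_b$ and the strict Riesz inequality [16, Theorem 3.9] then show that every minimizer is a fundamental soliton, up to phase and translation.

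### 3.2. Comparison of widths

Call a locally integrable kernel $\Gamma(r,s)$ *positive definite* (p.d.) if $\iint\Gamma(r,s)\phi(r)\overline{\phi(s)}\ge0$ for all test functions $\phi$. This property is preserved by local $L^1$ limits. By Schur's theorem and mollification, it is preserved by products of $L^2_{\rm loc}$ kernels. By Fourier transformation, it is also preserved by convolution of an $L^1$ kernel with an $L^1$ or $L^2$ kernel.

For real even functions, set

$$
[f,g](r,s)=f(r-s)g(r+s),\qquad f\wedge g=[f,g]-[g,f].
$$

Write $f\succeq g$ if $[f,g]$ is p.d. For Gaussians this means that $f$ is at least as narrow as $g$. The following rules hold in $L^1\cap L^2$.

- Two relations may be multiplied or convolved, since $[f_1*f_2,g_1*g_2]=2[f_1,g_1]*[f_2,g_2]$.
- $f\succeq g$ is equivalent to $\hat g\succeq\hat f$.
- If $f\succeq g$ and $\rho\ge0$ is even and integrable, then $f\succeq g*\rho$. Indeed, $[f,g*\rho]$ is a positive combination of diagonal translates of $[f,g]$.
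- If $f\succeq g$, then $f\wedge g$ is p.d., being twice the odd part of $[f,g]$.

We also need a strict inequality. Let $\Gamma$ be integrable, p.d. and invariant under $(r,s)\mapsto(-r,-s)$. Let $g(x)=\int\nu(\eta)\cos\eta x\,d\eta$, with $0<\nu\in L^1$. Then

$$
\iint\Gamma(r,s)\,\big(g(r-s)-g(r+s)\big)=2\int\nu(\eta)\iint\Gamma(r,s)\sin\eta r\sin\eta s\ \ge0, \tag{9}
$$

and equality forces $\Gamma$ to be even in $s$. To see this, note that the double sine transform of $\Gamma$ is a continuous p.d. kernel. If it vanishes on the diagonal, it vanishes everywhere.

**Lemma 1.** (i) If $a\ge\tilde a>0$, then $K_a\succeq K_{\tilde a}$.

(ii) If $\rho_1\succeq\rho_2$ are nonzero, then $\pi_a(\rho_1)\le\pi_a(\rho_2)$. Equality requires $\hat\rho_1^2$ and $\hat\rho_2^2$ to be proportional.

*Proof.* (i) Put $Y_-=|r-s|^\alpha+\tilde a$ and $Y_+=|r+s|^\alpha+a$. We must show that $1/(Y_-Y_+)$ is p.d. For $\alpha<2$,

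$$
Y_+-Y_-=a-\tilde a+c_\alpha\int\frac{\sin\eta r\sin\eta s}{|\eta|^{1+\alpha}}d\eta,\qquad
Y_++Y_-=a+\tilde a+c_\alpha\int\frac{1-\cos\eta r\cos\eta s}{|\eta|^{1+\alpha}}d\eta,
$$

with $c_\alpha>0$. The first kernel is p.d. Truncating the second integral and expanding the exponential shows that $e^{-\tau(Y_++Y_-)}$ is p.d. for $\tau>0$. Integrating over $\tau$, so is $(Y_++Y_-)^{-1}$. Now use

$$
\frac1{Y_-Y_+}=4\sum_{n\ge0}\frac{(Y_+-Y_-)^{2n}}{(Y_++Y_-)^{2n+2}} .
$$

The case $\alpha=2$ follows by taking a limit.

(ii) By Plancherel's theorem, $\pi_a(\rho_2)-\pi_a(\rho_1)$ is a positive multiple of the integral (9), with $g=\hat K_a$ and $\Gamma=[\hat\rho_2,\hat\rho_1]^2[\hat K_a,\hat K_a]$. ∎

**Proposition 1.** The fundamental soliton is unique, and $\hat u,\hat v>0$. If $a\ge\tilde a$ and $b\ge\tilde b$, the corresponding solitons satisfy $u\succeq\tilde u$ and $v\succeq\tilde v$.

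*Proof.* Iterate the map

$$
\Phi f=K_a*\big(f\,(K_b*f^2)\big),
$$

starting from $f_0=K_a$ and allowing positive normalizing factors. The iterates lie in $L^1\cap L^2$. They are positive, even and nonincreasing in $|x|$, and have nonnegative Fourier transforms.

Let $\tilde U$ be any fundamental soliton for $(\tilde a,\tilde b)$. Then $f_0\succeq K_{\tilde a}*(\tilde u\tilde v)=\tilde u$. The rules above give $f_n\succeq\tilde u$ for all $n$.

We next extract a limit. Fix $1/2<\delta<\min(\alpha,1)$. By Young's inequality, $\Phi$ lowers the inverse Lebesgue exponent $\sigma\le1/2$ to at most $\max(0,\sigma-2\delta+1)$. Thus $f_n\in H^\alpha$ after finitely many steps.

From then on, normalize $f_n$ in the norm $\|f\|_A^2=\langle f,Af\rangle$. The functional $W$ is convex on real functions, and its gradient in this norm is $4\Phi$. Therefore

$$
W(f_{n+1})-W(f_n)\ge2\|\Phi f_n\|_A\|f_{n+1}-f_n\|_A^2,\qquad \|\Phi f_n\|_A\ge W(f_n).
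$$

Since $W(f_n)$ is bounded, $\|f_{n+1}-f_n\|_A\to0$. Monotonicity in $|x|$ gives a subsequence converging in $L^4$, and $\Phi:L^4\to H^\alpha$ is continuous. A multiple $u_*$ of the limit, together with $v_*=\frac12K_b*u_*^2$, is a fundamental soliton. It satisfies $u_*\succeq\tilde u$ and $v_*\succeq\tilde v$.

The set $O=\{\hat u_*>0\}$ is a neighborhood of zero, and Eq. (2) gives $O+O+O\subset O$. Hence $\hat u_*,\hat v_*>0$.

Finally, take $(\tilde a,\tilde b)=(a,b)$. Lemma 1 gives $p_*\le\tilde p$ and $q_*\le\tilde q$, and Eq. (6) forces equality. The Fourier transforms of $u_*^2$ and $\tilde u^2$ thus have proportional squares. The first is positive and the second is continuous, so $\tilde u=\lambda u_*$. Equation (2) gives $\lambda=1$. ∎

### 3.3. The linearized operators

**Proposition 2.** The operator $L_+$ has one negative eigenvalue, and its kernel is spanned by $U_x$. The operator $L_-$ is nonnegative, and its kernel is spanned by $MU$. Both have essential spectrum $[\min(a,b),\infty)$.

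*Proof.* The last assertion is Weyl's theorem. The statement on $L_-$ follows from the Perron–Frobenius theorem, because the off-diagonal entries are negative and $L_-MU=0$.

Write $L_+=\operatorname{diag}(A,B)(1-\mathcal T)$, where

$$
\mathcal T(f,h)=\big(K_a*(vf+uh),\ K_b*(uf)\big).
$$

The operator $\mathcal T$ is compact and self-adjoint for $\|\cdot\|_*$, and $\mathcal TU=2U$. Since $U$ is the minimizer in Eq. (8), $\mathcal T\le1$ on the orthogonal complement of $U$.

On odd functions, $K_a(x-y)-K_a(x+y)>0$ for $x,y>0$, and likewise for $K_b$. Perron–Frobenius shows that $-U_x$ spans the odd kernel.

For even functions, consider the closed cone

$$
\mathcal C=\{(f,h):\ f\wedge u\ \text{and}\ h\wedge v\ \text{are p.d.}\}.
$$

Proposition 1 gives $u\succeq u$ and $v\succeq v$. The identities

$$
(vf)\wedge(vu)=[v,v](f\wedge u),\qquad (K_a*g)\wedge(K_a*\tilde g)=2[K_a,K_a]*(g\wedge\tilde g),
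$$

and their analogues for $uh$ and $uf$, show that $\mathcal T\mathcal C\subset\mathcal C$. The cone contains $\pm U$. It also contains $(u\cos\eta x,0)$ and $(0,v\cos\eta x)$ for all $\eta$, so its span is dense.

Subtract from an element of $\mathcal C$ its component along $U$, apply $e^{\tau(\mathcal T-1)}$, and let $\tau\to\infty$. The limit is its projection on the even kernel of $L_+$, and lies in $\mathcal C$. Thus, if this kernel is nontrivial, it contains a nonzero $(f,h)\in\mathcal C$. Equation (5) gives

$$
\langle f,uv\rangle=\langle h,u^2\rangle=0,\qquad a\langle f,u\rangle+b\langle h,v\rangle=0 .
$$

Consequently,

$$
-I\langle f,u\rangle=\iint(f\wedge u)\big((uv)\wedge u\big),\qquad -I\langle h,v\rangle=\iint(h\wedge v)(u^2\wedge v).
$$

The first integral is nonnegative by Eq. (9), with $g=v$ and $\Gamma=(f\wedge u)[u,u]$. The second is nonnegative because $u^2\succeq v$, so both factors are p.d. Both integrals must therefore vanish.

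The equality case of Eq. (9) yields $f\wedge u=0$, so $f$ is a multiple of $u$. As $\langle f,uv\rangle=0$, we get $f=0$ and $h=K_b*(uf)=0$, a contradiction. ∎

Compactness in Eq. (8) and uniqueness make $U$ continuous in $(a,b)$. The implicit function theorem on even functions makes it analytic. This proves Theorem 1(a).

### 3.4. The power curves

Put $t=b/a$. Scaling gives $m=a^\gamma F(t)$, where $F(t)=m(1,t)$. Since $\partial_am=\frac12\|u\|^2$, $\partial_bm=\frac12\|v\|^2$ and $I=4m$, we have $p=tF'/F$. Define

$$
\kappa=t\,\frac{dp}{dt},\qquad R=p(1-p)-\kappa .
$$

**Lemma 2.** One has $p(1)=\gamma/3$ and

$$
\tfrac43p^2(1-p)^2\le R\le p(1-p). \tag{10}
$$

*Proof.* For $a=b$, Eq. (2) gives $(A+u/\sqrt2)(u-\sqrt2v)=0$. Hence $u=\sqrt2v$ and $q=2p$.

By Proposition 1 and Lemma 1, $q$ does not increase with $b$ at fixed $a$. Equation (6) then gives $\kappa\ge0$, which is the upper bound.

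For the lower bound, insert $U(e^{\theta\sigma/\alpha}x)$ in Eq. (7):

$$
\log\frac{m(a,be^\sigma)}{m(a,b)}\le2\log\Big(\frac q2+\Big(1-\frac q2\Big)e^{\theta\sigma}\Big)+\log\big(pe^\sigma+(1-p)e^{\theta\sigma}\big)-\frac{\theta\sigma}\alpha .
$$

Equality holds at $\sigma=0$. Comparing second derivatives there gives

$$
\kappa\le q(1-q/2)\theta^2+p(1-p)(1-\theta)^2\le p(1-p)(1-2\theta)+\tfrac34\theta^2 .
$$

Take $\theta=\frac43p(1-p)$. ∎

Let $d(\beta)=m(\beta,4\beta-Q)$. Then

$$
N=2d'=2m\Big(\frac qa+\frac{4p}b\Big).
$$

For $Q=0$, this gives $N\propto\beta^{\gamma-1}$, with $\gamma>1$. For every $Q$, $N\to\infty$ as $\beta\to\infty$, since $t\to4$.

For $Q\ne0$, put $w=b/Q=t/(4-t)$. Differentiating $\log d$ twice, we find

$$
\frac{d''}{m}=\Big(\frac qa+\frac{4p}b\Big)^2-\frac q{a^2}-\frac{16p}{b^2}+\kappa\Big(\frac4b-\frac1a\Big)^2 .
$$

With Eq. (6), this becomes

$$
N'=\frac{2mQ^2}{a^2b^2}\,G,\qquad G=(\gamma-1)(\gamma w^2+2pw)-R. \tag{11}
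$$

*Proof of Theorem 1(c).* The upper bound in Eq. (10) gives

$$
G\ge\Big(p+(\gamma-1)w-\frac12\Big)^2+(\gamma-1)\Big(w+\frac12\Big)^2-\frac\gamma4 . \tag{12}
$$

As $Q(w+\frac12)=4\beta-Q/2$, this is positive for $\beta>\beta_s$.

Now let $Q<0$, $\alpha\ge3/5$ and $|w|>2/\gamma$. Then $(\gamma-1)|w|\ge1/2$, so the right side of Eq. (12) decreases in $p\le1$. Its value at $p=1$ is $(\gamma-1)|w|(\gamma|w|-2)>0$. Since $|w|=1+4\beta/|Q|$, this gives the second condition. ∎

*Proof of Theorem 1(d).* Let $Q<0$, so that $t\to\infty$ and $w\to-1$ as $\beta\to0$. The bound $W(f)\le\|f\|_4^4/b$ and the embedding $H^{1/4}\subset L^4$ give $F(t)\ge ct$, with $c>0$ independent of $\alpha$. A fixed trial function bounds $F(1)$ uniformly. Since $p$ is nondecreasing,

$$
p(t)\ge\frac{\log(F(t)/F(1))}{\log t}\ge1-\frac C{\log t}\qquad(t>1). \tag{13}
$$

Thus $p\to1$ and $R\to0$. Hence $G\to(\gamma-1)(\gamma-2)$, which is negative for $\alpha<1$.

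Moreover, $F(t)/t$ decreases to a limit $F_\infty>0$, so

$$
N(\beta)\sim2(\gamma-1)F_\infty|Q|\,\beta^{1-1/\alpha}\qquad(Q<0,\ \beta\to0). \tag{14}
$$

Let $Q>0$, so that $t\to0$ as $\beta\to\beta_0$. Scale to $a=1$, and let $\rho$ be the function $u^2$ at $t=1$. For $t<1$, Proposition 1, Lemma 1 and the Cauchy–Schwarz inequality give

$$
\frac{p(t)}t\ge\frac{\pi_t(\rho)}t\ge\frac{\|K_t*\rho\|}{\|\rho\|}\to\infty .
$$

The divergence holds because $\hat\rho(0)>0$ and $2\alpha>1$. Thus $w=o(p)$, while $1-p\ge1-\gamma/3>0$. Equations (10) and (11) give $G<0$ for small $t$.

In both cases, the zeros of the analytic function $N'$ lie in a compact subinterval of $(\beta_0,\infty)$. They are therefore finite in number. ∎

*Proof of Theorem 1(f).* Assume $\alpha\le2/3$, so that $\gamma\le3/2$. Constants below are independent of $\alpha$.

We first locate the zeros of $G$. By Eq. (13), there is $T>28$ such that $p\ge7/8$ for $t\ge T$. There $w<0$ and $\gamma|w|<7/4$, so $G<0$.

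By Lemma 2, the derivative of $\log\frac p{1-p}$ with respect to $\log t$ lies in $[0,1]$, and $p(1)\in[\frac13,\frac12]$. Hence $p\ge ct$ and $1-p\ge c$ for $t\le T$. As $|w|=t|1+w|/4$, Eq. (10) yields

$$
G\le p^2\big(C(\gamma-1)(1+|w|)^2-c'\big),\qquad t\le T,
$$

with $c'>0$. Together with Eq. (12), this shows that every zero satisfies

$$
|w|\asymp(\gamma-1)^{-1/2}\qquad\text{as }\alpha\downarrow\tfrac12 . \tag{15}
$$

In particular, $t\to4$ at the zeros.

We claim that $dR/dt$ is bounded uniformly for $t\in[3,5]$ and $\alpha$ near $1/2$. Set $a=1$ and take sequences $\alpha_n\downarrow1/2$ and $t_n\to t_*$. The solitons are bounded in $H^{1/4}$, since $\|U\|_*^2=6m$. Equation (2) bounds them successively in $H^{1/2}$, in $H^{3/4}$ and in every $H^j$.

By monotonicity in $|x|$, a subsequence converges uniformly and in $L^3$. Equation (2) then gives convergence in $L^2$. The limit solves Eq. (2) with $\alpha=1/2$, and is nonzero because $m\ge c$. It inherits $u\succeq u$, $v\succeq v$ and $\hat u,\hat v\ge0$. As in Proposition 1, $\hat v>0$.

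The operators $\mathcal T$, transferred to $L^2$ by $\operatorname{diag}(A,B)^{1/2}$, converge in norm. So the limit also inherits $\mathcal T\le1$ on the orthogonal complement of $U$. These are the properties used in the even part of Proposition 2, so the limiting operator has no even kernel.

It follows that $L_+^{-1}$ is uniformly bounded from even $L^2$ functions to $H^{1/2}$. Differentiating Eq. (2) twice in $b$, and using $\partial_bm=\frac12\|v\|^2$, we bound the first three derivatives of $F$. This proves the claim.

Since $t\,dw/dt=w(1+w)$, at a zero of $G$ we now have

$$
t\frac{dG}{dt}=2(\gamma-1)\big[(\gamma w+p)w(1+w)+\kappa w\big]+O(1).
$$

By Eq. (15), the term $2\gamma(\gamma-1)w^3$ dominates. Its sign is that of $Q$, which is also the sign of $dt/d\beta=Q/\beta^2$. Thus $dG/d\beta>0$ at every zero, so there is at most one. Parts (c) and (d) supply one. Its size follows from Eq. (15) and $\beta=Q(1+w)/4$. ∎

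## 4. Stability, instability and motion of the solitons

### 4.1. Perturbed solitons

*Proof of Theorem 1(b).* We adapt Shatah's argument [17] to prove stability at $\beta_*$ under a weaker hypothesis: $N(\beta)-N(\beta_*)$ has the sign of $\beta-\beta_*$ near $\beta_*$. Then $d$ lies strictly above its tangent at $\beta_*$ in a punctured neighborhood.

Let $\Psi^n(0)\to U$ in $X$. Since $d'>0$, the equation $4d(\beta^n(z))=I(\Psi^n(z))$ defines a continuous function $\beta^n(z)$, as long as it stays near $\beta_*$. Equation (8) and the conservation laws give, uniformly in $z$,

$$
d(\beta^n)\le H(\Psi^n)+\tfrac12\beta^nN(\Psi^n)=d(\beta_*)+d'(\beta_*)(\beta^n-\beta_*)+o(1).
$$

By continuity, $\beta^n(z)$ cannot leave the neighborhood, and $\sup_z|\beta^n(z)-\beta_*|\to0$. For any $z_n$, the functions $\Psi^n(z_n)$ are therefore asymptotically minimizing in Eq. (8). Compactness and uniqueness show that they approach the orbit of $U$.

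For instability we apply the theorem of Grillakis, Shatah and Strauss [18] in the even subspace. It assumes well-posedness with conserved energy and charge, and a smooth branch of bound states. It also assumes that the Hessian has one simple negative eigenvalue, a kernel spanned by the phase mode, and otherwise positive spectrum separated from zero. Its conclusion is that $d''<0$ implies orbital instability.

Theorem 2 and Proposition 2 verify these hypotheses. An even function close to a translate of the orbit is close to the untranslated orbit, so translations do not remove the instability. ∎

*Proof of Theorem 1(e).* For $n>N_{\rm cr}$, let $\beta_*=\sup\{\beta:N(\beta)<n\}$. By analyticity, $N-n$ changes from negative to positive at $\beta_*$. The preceding proof gives stability, even if $N'(\beta_*)=0$. The statement on the vanishing of $N_{\rm cr}$ follows from (c), (d), Eq. (14) and the scaling at $Q=0$. ∎

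In particular, the borderline case $\alpha=1$, $Q<0$ has a positive power threshold but no unstable branch.

### 4.2. Kicked solitons

As in Ref. [11], a kick is the input $\Psi(0)=e^{ikxM}U$. Let $Z$ be the odd solution of $L_-Z=MU_x$. It exists and is smooth by Proposition 2, and $\langle MU_x,Z\rangle>0$.

**Theorem 3.** Let $1\le\alpha\le2$ and $N'(\beta)>0$. For all sufficiently small $k$, there are $C^1$ functions $\theta(z)$ and $y(z)$ such that, for all $z$,

$$
\|\Psi(z)-e^{i\theta M}U(\cdot-y)\|_X\le C|k|,\qquad \Big|\frac{dy}{dz}-\mu k\Big|\le Ck^2,
$$

where

$$
\mu=\frac{N(\beta)}{2\langle MU_x,Z\rangle}>0 .
$$

*Proof.* The kick preserves $N$ and $I$, and gives $P=kN$. The input tends to $U$ in $X$ as $k\to0$.

The second difference $|\xi+k|^\alpha+|\xi-k|^\alpha-2|\xi|^\alpha$ is $O(|k|^\alpha)$ for $|\xi|\le2|k|$, and $O((\alpha-1)k^2|\xi|^{\alpha-2})$ elsewhere. As $\hat U$ is even, bounded and square integrable, $H(\Psi)-H(U)=O(k^2)$.

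By stability and the implicit function theorem, we can write

$$
\Psi=e^{i\theta M}(U+\epsilon)(x-y),\qquad \epsilon=\zeta+i\eta,\qquad \langle\zeta,MZ\rangle=\langle\eta,MU\rangle=0,
$$

with $\epsilon$ uniformly small. Conservation of power gives $\langle\zeta,M^2U\rangle=O(\|\epsilon\|^2)$.

Since $L_+\partial_\beta U=-M^2U$, we have $\langle L_+^{-1}M^2U,M^2U\rangle=-N'/2<0$. Proposition 2 and Weinstein's constrained positivity argument [19] make $L_+$ coercive on even functions orthogonal to $M^2U$. The two orthogonality conditions remove the zero modes $U_x$ and $MU$. Expanding the conserved action gives $\|\epsilon\|_X\le C|k|$.

With dots denoting $z$-derivatives, Eq. (1) becomes

$$
iM\dot\epsilon-(\dot\theta-\beta)M^2(U+\epsilon)-i\dot yM(U+\epsilon)_x=L_+\zeta+iL_-\eta+O_{L^2}(k^2).
$$

Pairing the real part with $U$ gives $|\dot\theta-\beta|\le C|k|(1+|\dot y|)$. Pairing the imaginary part with $Z$ then gives

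$$
-\dot y\big(\langle MU_x,Z\rangle+O(k)\big)=\langle\eta,MU_x\rangle+O(k^2).
$$

For $\alpha\ge1$, the momentum is a bounded quadratic form on $X$. Its conservation yields

$$
kN=-2\langle\eta,MU_x\rangle+O(k^2).
$$

The last two equations prove the theorem. ∎

For $\alpha=2$, one has $Z=-xMU/2$ and $\mu=2$, as Galilean invariance requires. For $1\le\alpha<2$, the theorem shows that the soliton is not pinned. Internal vibrations affect the velocity of the center $y$ only at order $k^2$.

### 4.3. Tilted solitons

Let $1<\alpha\le2$. Tilted solitons $e^{i\beta zM}V(x-cz)$ are critical points of $H-\frac c2P+\frac\beta2N$. Put

$$
\alpha'=\frac\alpha{\alpha-1},\qquad \omega(c)=\max_\xi(c\xi-|\xi|^\alpha)=(\alpha-1)\Big(\frac{|c|}\alpha\Big)^{\alpha'} .
$$

**Theorem 4.** For every real $c$, there is a finite $N_*(c)\ge0$ with the following properties.

- For $n>N_*(c)$, the minimizers of $H-\frac c2P$ at power $n$ form a nonempty, orbitally stable set of solitons with tilt $c$.
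- For $0<n<N_*(c)$, there is no minimizer.
- $N_*(c)=0$ if and only if $Q+(2^{\alpha'}-4)\omega(c)\le0$.

Thus, for $Q\le0$ and $\alpha<2$, minimizers of arbitrarily small power exist exactly when

$$
|c|\le c_*=\alpha\left(\frac{|Q|}{(\alpha-1)(2^{\alpha'}-4)}\right)^{1/\alpha'} .
$$

*Proof.* Let $\beta_c=\max\{\omega(c),(Q+\omega(2c))/4\}$, and write

$$
E=H-\tfrac c2P+\tfrac{\beta_c}2N=\tfrac12(D-I).
$$

The quadratic form $D$ has the symbols

$$
|\xi|^\alpha-c\xi+\beta_c,\qquad |\xi|^\alpha-2c\xi+4\beta_c-Q .
$$

Both are nonnegative, and at least one has a zero. Define

$$
e(n)=\inf_{N=n}E,\qquad N_*=\inf\{N(V):E(V)<0\}.
$$

Broad wave packets at a zero of a symbol give $e(n)\le0$. Equation (4) shows that $e(n)$ is finite and that minimizing sequences are bounded.

If $E(V)<0$ and $\lambda>1$, then $E(\lambda V)\le\lambda^3E(V)$. Hence, for $n>N_*$, we have $e(n)<0$ and

$$
e(n')\ge(n'/n)^{3/2}e(n),\qquad 0<n'<n.
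$$

This implies $e(n)<e(n')+e(n-n')$, which excludes splitting of minimizing sequences. Vanishing is excluded by $I\ge-2E$. They are therefore precompact up to translations [15]. Theorem 2 and the Cazenave–Lions argument [20] give orbital stability of the set of minimizers.

For $n<N_*$, we have $e(n)=0$. A minimizer would satisfy $I=D>0$. Increasing its amplitude slightly would make $E$ negative at a power below $N_*$, which is impossible.

Since $\omega(2c)=2^{\alpha'}\omega(c)$, the inequality in the theorem says that the FF symbol has a zero. If it has none, then

$$
I\le\|V_1\|_4^2\|V_2\|\le CD\sqrt N,
$$

so $N_*>0$. If it vanishes at $\xi_1$, take

$$
V_1=L^{-1/2}\phi(x/L)e^{i\xi_1x},\qquad V_2=\varepsilon V_1^2,
$$

with $\hat\phi$ smooth and compactly supported. For $L\ge1$,

$$
2E\le CL^{-\alpha}+(C\varepsilon^2-\varepsilon)\|\phi\|_4^4L^{-1}.
$$

This is negative for small fixed $\varepsilon$ and large $L$, while $N\to\|\phi\|^2$. As $\|\phi\|$ can be arbitrarily small, $N_*=0$. ∎

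## 5. Conclusion

The VK criterion observed numerically in Ref. [11] governs nonlinear stability in the energy space throughout $1/2<\alpha\le2$, and the power threshold for stable fundamental solitons is sharp. The sign of the VK slope is determined along the whole family for $Q=0$ and for $Q<0$ with $\alpha\ge1$. For $\alpha$ near $1/2$, it changes exactly once at any nonzero mismatch. Weak kicks produce a permanent drift for $\alpha\ge1$, and stable tilted solitons exist at every tilt for $\alpha>1$.

For the remaining parameters, we have shown that the turning points are finite in number and lie at or below $\beta_s$. We have not proved that there is only one. Stability of the tilted solitons is proved for the set of minimizers, whose uniqueness remains open. The endpoint $\alpha=1/2$ and the breathers reported in Ref. [11] are not treated here.

## References

[1] N. Laskin, Phys. Lett. A 268 (2000) 298.

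[2] S. Longhi, Opt. Lett. 40 (2015) 1117.

[3] R. L. Frank, E. Lenzmann, Acta Math. 210 (2013) 261.

[4] Y. Hong, Y. Sire, A new class of traveling solitons for cubic fractional nonlinear Schrödinger equations, arXiv:1501.01415.

[5] I. Naumkin, P. Raphaël, On small travelling waves to the mass critical fractional NLS, arXiv:1712.04484.

[6] A. V. Buryak, P. Di Trapani, D. V. Skryabin, S. Trillo, Phys. Rep. 370 (2002) 63.

[7] D. E. Pelinovsky, A. V. Buryak, Yu. S. Kivshar, Phys. Rev. Lett. 75 (1995) 591.

[8] O. Lopes, Uniqueness of a positive symmetric solution to an ODE system, Electron. J. Differential Equations 2009, No. 162.

[9] R. Chen, J. Wang, Uniqueness and nondegeneracy of positive solutions for a quadratic Schrödinger system, arXiv:2612.05010.

[10] N. Fukaya, M. Hayashi, T. Inui, Traveling waves for a nonlinear Schrödinger system with quadratic interaction, arXiv:2209.05305.

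[11] P. Li, H. Sakaguchi, L. Zeng, X. Zhu, D. Mihalache, B. A. Malomed, Second-harmonic generation in the system with fractional diffraction, Chaos Solitons Fractals 173 (2023) 113701.

[12] H. Sakaguchi, B. A. Malomed, Two-dimensional solitons in second-harmonic-generating media with fractional diffraction, arXiv:2405.20944.

[13] J. Ginibre, Commun. Math. Phys. 16 (1970) 310.

[14] T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, AMS, 2006.

[15] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984) 109 and 223.

[16] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., AMS, 2001.

[17] J. Shatah, Commun. Math. Phys. 91 (1983) 313.

[18] M. Grillakis, J. Shatah, W. Strauss, J. Funct. Anal. 74 (1987) 160.

[19] M. I. Weinstein, SIAM J. Math. Anal. 16 (1985) 472.

[20] T. Cazenave, P.-L. Lions, Commun. Math. Phys. 85 (1982) 549.
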